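# Multiple Testing in High Dimensional Partially Linear Models beyond the Square-Root Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study multiple testing in the model $Y_i=X_i\beta_0+g_0(Z_i)+\varepsilon_i$, where $\beta_0\in\mathbb R^p$ has sparsity $s$ and the design covariance is unknown. Root-$n$ inference on one coefficient requires $s\lesssim\sqrt n/\log p$. We show that this is not the statistical limit for multiple testing. We construct a debiased estimator whose bias, in Euclidean norm over any $s$ coordinates, obeys the bound previously known for one coordinate. Among $m$ tested coefficients, the smallest size at which $R$ signals can be found with false discovery rate control is then shown to be of exact order
$$\sqrt{\frac{\log(m/R)}{n}}+\frac{s\log p}{n\sqrt R}.$$
When the first term dominates, we attain the constant available with a known covariance. This allows $s=o(n/\log p)$, with no minimal signal condition, no sparse precision matrix and no model for $\mathbb E(X_i|Z_i)$. The optimal procedure takes exponential time. We give faster versions, with matching low-degree and planted clique lower bounds. For prespecified families, polynomial time suffices for sparsities up to $n^{2/3}$. When all coefficients are tested, the square-root barrier returns as a computational one.

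## 1 Introduction

Consider i.i.d. observations from the partially linear model
$$Y_i=X_i\beta_0+g_0(Z_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where $X_i\in\mathbb R^p$ is a row vector, $p\ge n$, $\beta_0$ has sparsity $s$, and $g_0$ is an unknown function of a possibly high dimensional $Z_i$. Given a set $G$ of $m$ coordinates, we wish to decide which $\beta_{0j}$, $j\in G$, are nonzero. The case $m=p$ is included. Errors must be controlled even when many nonzero coefficients are too small to detect.

The standard tool is the debiased Lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014). Zhu, Yu and Cheng (2017) adapted it to (1) and, following Zhang and Cheng (2017), built a simultaneous bootstrap test. Their conditions include $s^2(\log p)^3=o(n)$, a sparse precision matrix, and estimable conditional means $\mathbb E(X_{ij}|Z_i)$. The Gaussian approximation behind such tests is now available under arbitrary covariance (Chernozhukov et al., 2026; Lopes and Masini, 2026). The remaining obstacle is the bias.

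At one coordinate the bias is of order $s\log p/n$, and Cai and Guo (2017) proved that this is unavoidable. Accordingly, debiased procedures for controlling the false discovery rate (FDR) need $\beta_0$, or the rows of the precision matrix, to have sparsity below $\sqrt n$ (Javanmard and Javadi, 2019). Larger $s$ can be handled if the covariance is known (Javanmard and Montanari, 2018; Bellec and Zhang, 2022), and model-X knockoffs use knowledge of the covariate distribution (Candès et al., 2018). We are not aware of an earlier procedure that controls the FDR for $s\gg\sqrt n$ and an unknown, unstructured covariance while retaining the power of the known-covariance case.

Our starting point is that the worst-case bias cannot occur at many coordinates at once. With jointly chosen weights, only $O(s^2\log^2p/n)$ coordinates have bias exceeding $n^{-1/2}$. FDR control tolerates these exceptions once there are enough discoveries.

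We say that a procedure has *oracle power* if it controls the FDR and finds most of any $R$ signals of size
$$(1+o(1))\sqrt{2\theta_G\log(m/R)/n},\tag{2}$$
where $\theta_G$ is the largest efficient variance in $G$. This size cannot be lowered even for a known identity covariance. Write $s=n^\alpha$, $m=n^\mu$ and $R=n^\varrho$, with $1/2<\alpha<1$ and $0<\varrho<\alpha\wedge\mu$. Suppose $p$ is a large power of $n$ and $g_0$ is no harder to estimate than $\beta_0$. Our results give the following picture.

| | Oracle power attainable | Oracle power unattainable |
|---|---|---|
| Any procedure | $\varrho>2\alpha-1$ | $\varrho<2\alpha-1$ |
| Polynomial time | $\varrho>2\alpha-1+\mu/2$ | $\varrho<2\alpha-1+\mu/2$ |

The lower right entry rests on the bipartite planted clique conjecture. For $\mu\ge1$ the ordinary planted clique conjecture suffices. The polynomial time entry on the left requires a tractable class for $g_0$, such as a ball in a reproducing kernel Hilbert space (RKHS).

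Several ingredients come from earlier work. Choosing weights by convex optimization is due to Javanmard and Montanari (2014). Balancing a function class without modeling the treatment appears in Hirshberg and Wager (2021) and Gu et al. (2026), and joint debiasing of a group in Mitra and Zhang (2016). Our relaxation adapts certificates for sparse principal components (Berthet and Rigollet, 2013; Ding et al., 2024). The least favorable models extend those of Cai and Guo (2017). The closest computational results are those of Gao, Ma and Zhou (2017) on sparse canonical correlation, and of Xie and Huang (2026) on testing one linear functional with a general loading.

Section 2 describes the procedure, Section 3 states the results, and Section 4 contains the proofs.

**Notation.** Put $L=\log p$, $\langle u,v\rangle_n=u^Tv/n$ and $\|u\|_n^2=\langle u,u\rangle_n$. A function of $Z$ is identified with its vector of sample values. For a matrix, $\|\cdot\|$ is the operator norm, $A_{IJ}$ is a submatrix, and $V_j$, $V_I$ denote columns. Let $\tilde X_i=X_i-\mathbb E(X_i|Z_i)$, $\Sigma=\mathbb E\tilde X_i^T\tilde X_i$, $\Theta=\Sigma^{-1}$ and $\theta_G=\max_{j\in G}\Theta_{jj}$. The FDR of $\hat S\subseteq G$ is $\mathbb E[|\{j\in\hat S:\beta_{0j}=0\}|/(|\hat S|\vee1)]$. Unless stated otherwise, constants $c,C$ depend only on the constant $K$ in Assumption 2.

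## 2 Main methodology

The inputs are an integer bound $s\ge1$ on the sparsity, a class $\mathcal F$ containing $g_0$, and a bound $r_n$ on its critical radius. Section 3 defines these precisely. Set
$$\bar s=\lceil s+nr_n^2/L\rceil,\qquad\delta^2=\bar sL/n,\qquad\lambda_0=\sqrt{L/n}.$$
An integer $\ell\in[1,\bar s]$ sets the computational budget, and $D=\ell L$. The constants $C_\lambda,C_0,C_1,C_2$ below depend only on $K$ and are fixed in the proofs.

**Initial estimators for $\beta_0$ and $g_0$**

Let
$$(\hat\beta,\hat g)\in\arg\min_{\beta\in\mathbb R^p,\ g\in\mathcal F}\ \|Y-X\beta-g\|_n^2+C_\lambda\lambda_0\|\beta\|_1.\tag{3}$$
Write $\bar{\mathcal F}=\mathcal F-\mathcal F$ and $\mathcal E=\{f\in\bar{\mathcal F}:\|f\|_n\le C_0\delta\}$.

**Joint debiasing weights**

Let $E_G$ consist of the rows of the $p\times p$ identity indexed by $G$. For $V\in\mathbb R^{n\times m}$, with columns indexed by $G$, put $A=V^TX/n-E_G$. We minimize $\max_{j\in G}\|V_j\|_n$ subject to
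$$\|A_{IJ}\|\le C_1\sqrt{D/n},\qquad\sup_{f\in\mathcal E}\|V_I^Tf\|_2/n\le C_1\delta^2\qquad(|I|,|J|\le\ell).\tag{4}$$
If $m\le n$, we also require that, for some symmetric matrix $N$,
$$\begin{gathered}A^TA\preceq C_1\frac{m+L}{n}I_p+N,\qquad\|N_{JJ}\|\le C_1\frac{\sqrt{mD}+D}{n}\quad(|J|\le2\ell),\\ \sup_{f\in\mathcal E}\|V^Tf\|_2/n\le C_1\delta\big(\delta+\sqrt{m/n}\big).\end{gathered}\tag{5}$$
This convex program involves only $(X,Z)$. Let $V$ be a solution and $\hat\omega$ the optimal value. The debiased estimator is
$$\hat b=\hat\beta_G+V^T(Y-X\hat\beta-\hat g)/n.\tag{6}$$
It has the form of the second estimator of Zhu, Yu and Cheng (2017), with different weights.

If $\mathcal F$ is an RKHS ball, then $\mathcal E$ is an intersection of two coaxial ellipsoids in $\mathbb R^n$. It may be replaced by one ellipsoid lying between $\mathcal E$ and $\sqrt2\,\mathcal E$, which affects only constants. Taking a Schur complement in (5) then gives a semidefinite program of size $p^{O(\ell)}$. Thus $\ell=1$ gives a polynomial time method.

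**Multiple testing**

Let $\bar m=m$ if $m\le n$ and $\bar m=\infty$ otherwise. Define
$$\Psi(k)=\Big\{1+\min\Big(\frac{\bar m}{D},\frac{k^2}{\ell^2}\Big)\Big\}^{1/4},\qquad\kappa(k)=\frac{C_2\delta^2\Psi(k\wedge\bar s)}{\sqrt{k\wedge\bar s}},\qquad\kappa_0(k)=\frac{C_0\delta}{\sqrt k}.$$
The quantities $\kappa(k)$ and $\kappa_0(k)$ will bound the $k$th largest bias of $\hat b$ and the $k$th largest error of $\hat\beta$. For a level $q\in(0,1)$ and $0<R\le m$, let
$$t(R)^2=2\log\frac{18\,m\,\{1+\log(m/R)\}^2}{qR},$$
$$S(R)=\Big\{j\in G:\ |\hat b_j|>\frac{\hat\omega\,t(R)}{\sqrt n}+\kappa(\lceil qR/4\rceil)\ \text{ or }\ |\hat\beta_j|>\kappa_0(\lceil qR/4\rceil)\Big\}.$$
The functions $t,\kappa,\kappa_0$ are nonincreasing, so $S(R)$ grows with $R$. We report $\hat S=S(\hat R)$, where $\hat R$ is the largest integer $R\in[1,m]$ with $|S(R)|\ge R$. If there is no such integer, or the program is infeasible, we report $\hat S=\emptyset$. The logarithmic factor inside $t$ allows arbitrary dependence, in the manner of Blanchard and Roquain (2008).

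## 3 Theoretical results

### 3.1 Joint debiasing and error control

**Assumption 1.** Given $(X,Z)$, the errors are independent and satisfy $\mathbb E(e^{u\varepsilon_i}|X,Z)\le e^{u^2/2}$ for all real $u$.

**Assumption 2.** For every unit vector $u$, $\mathbb Ee^{(X_iu)^2/K^2}\le2$ and $\mathbb E(e^{(\tilde X_iu)^2/K^2}|Z_i)\le2$. The smallest eigenvalue of $\Sigma$ is at least $K^{-2}$.

**Assumption 3.** $\sum_{j=1}^p\min(1,|\beta_{0j}|/\lambda_0)\le s$.

**Assumption 4.** The function $g_0$ belongs to $\mathcal F$, the class $\bar{\mathcal F}$ is star-shaped, and the minimum in (3) is attained. With probability at least $1-1/n$,
$$\mathbb E_\gamma\sup_{f\in\bar{\mathcal F},\,\|f\|_n\le u}|\langle\gamma,f\rangle_n|\le ur_n\quad\text{for all }u\ge r_n,\qquad\gamma\sim\mathcal N(0,I_n).$$
Finally, $\delta\le c_0$ for a small constant $c_0$.

**Remark.** Assumption 1 covers Gaussian errors with variance at most one. Assumption 3 covers both exact and approximate sparsity. Nothing is assumed about the sparsity of $\Theta$ or the smoothness of $\mathbb E(X_i|Z_i)$.

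**Theorem 1.** Under Assumptions 1–4, the following hold with probability at least $1-C/n$. The program is feasible, $\min_j\|V_j\|_n\ge c$, and $\hat\omega^2\le(1+C\delta)\theta_G$. Moreover,
$$\hat b-\beta_{0G}=V^T\varepsilon/n+\Delta,\qquad\max_{I\subseteq G,\,|I|=k}\|\Delta_I\|_2\le C_2\delta^2\Psi(k)\quad\text{for all }k\le\bar s\wedge m.\tag{7}$$

For $\ell=\bar s$ we have $\Psi(k)\le2^{1/4}$. The total bias over any $\bar s$ coordinates is then $O(\delta^2)$, the usual bound for a single coordinate.

**Corollary 1.** Suppose in addition that the errors are $\mathcal N(0,1)$ given $(X,Z)$. Let $H\subseteq G$ be a nonrandom set of size $R\le\bar s$, with $n\delta^4\Psi(R)^2/R\to0$. Then the coverage probability of the intervals $\hat b_j\pm z_{1-q/2}\|V_j\|_n/\sqrt n$, averaged over $j\in H$, tends to $1-q$.

To state the main result, define
$$\rho_\ell(R)=\frac{\delta}{\sqrt R}\min\Big[1,\ \delta\Big\{1+\min\Big(\frac mD,\frac{R^2}{\ell^2}\Big)\Big\}^{1/4}\Big].\tag{8}$$

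**Theorem 2.** Under Assumptions 1–4:

(a) The FDR of $\hat S$ is at most $q+C/n$.

(b) Let $\eta\in(0,1/2]$, and let $H\subseteq G$ be a set of size $R\le\bar s$ with
$$\min_{j\in H}|\beta_{0j}|\ge(1+C\delta)\sqrt{\frac{\theta_G}{n}}\Big\{t(R/2)+2\sqrt{\log(2/\eta)}\Big\}+\frac{C\rho_\ell(R)}{\sqrt{q\wedge\eta}}.$$
Then $|\hat S\cap H|\ge(1-\eta)R$ with probability at least $1-\eta-C/n$.

**Remark.** No lower bound is placed on the nonzero coefficients outside $H$, and the procedure does not know $R$. For fixed $q$ and $\eta$, part (b) gives the oracle size (2) whenever $\delta\to0$, $m/R\to\infty$ and $n\rho_\ell(R)^2=o(\log(m/R))$.

### 3.2 Statistical and computational limits

Let $\mathcal P_0$ be the class of linear models, without $Z$, in which $\beta_0$ has at most $s$ nonzero entries, the design is centered Gaussian with covariance eigenvalues in $[1/2,2]$, and the noise is independent Gaussian with variance at most one. This class satisfies Assumptions 1–4 with $K=3$, $\mathcal F=\{0\}$ and $r_n=0$, provided $sL/n\le c_0^2$.

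Call a rule $\hat S$ *$(R,\tau)$-reliable* over a class if, for each law in the class:

- its FDR is at most $1/10$;
- $\mathbb P(|\hat S\cap H|\ge R/2)\ge9/10$ for every $H\subseteq G$ of size $R$ on which $|\beta_{0j}|\ge\tau$.

Let $\tau^*(R)$ be the infimum of the $\tau$ for which a reliable rule exists.

**Theorem 3.** (a) For each $\zeta\in(0,1)$ there is $M_0$ such that, if $R\le s$ and $n,m/R\ge M_0$, then over $\mathcal P_0$
$$\tau^*(R)\ge(1-\zeta)\sqrt{2\log(m/R)/n}.$$
This holds even if the covariance is known to be the identity.

(b) Suppose $R\le(s\wedge m)/2$, $\delta_0^2:=sL/n\le1$, and $s\le p^\gamma$ for a fixed $\gamma<1/2$. For $d\in[2,\infty]$ put
$$\Lambda_d=1\vee\min\big(\sqrt{m/d},\,R/d\big),\qquad\tau_d=c_\gamma\frac{\delta_0}{\sqrt R}\min\big(1,\delta_0\sqrt{\Lambda_d}\big),$$
with $c_\gamma>0$ small. There are a law $Q\in\mathcal P_0$ with $\beta_0=0$, and a mixture $P$ of laws in $\mathcal P_0$ that each have $R$ coefficients in $G$ of size at least $\tau_d$, such that
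$$|\mathbb E_PF-\mathbb E_QF|^2\le\big\{\exp(2p^{\gamma-1/2})-1\big\}\operatorname{Var}_QF\tag{9}$$
for every polynomial $F$ of degree at most $d$ in the data. For $d=\infty$, (9) holds for all square-integrable $F$.

**Corollary 2.** Suppose $R\le s/2$, $s\le p^\gamma$ with $\gamma<1/2$, $r_n^2\le sL/n$, and $n$ and $m/R$ exceed a large constant. Over the class given by Assumptions 1–4, whenever it contains $\mathcal P_0$ with an independent $Z$ appended,
$$\tau^*(R)\asymp\sqrt{\frac{\log(m/R)}n}+\frac{s\log p}{n\sqrt R},$$
with constants depending on $K$ and $\gamma$.

Now take $d=2D$ and $r_n^2\le sL/n$. The lower bound $\tau_d$ matches $\rho_\ell(R)$, attained in time $e^{O(D)}$, up to a constant if $m\le R^2/D$ and up to a factor $\sqrt L$ in general. Bounds for low-degree polynomials are evidence of hardness, not proofs of it. For polynomial time we also give a reduction.

In the *biclique problem* one observes an $N_1\times N_2$ binary matrix. Under the null its entries are independent fair bits. Under the alternative the entries in a hidden set $I\times J$ are set to one. Here $I$ is uniform given its size, and with probability tending to one, $|I|\in[k_1/2,2k_1]$ and $|J|\in[k_2/2,2k_2]$. As usual, algorithms may use real arithmetic and Gaussian samples.

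**Theorem 4.** Suppose $n^5\le p\le n^{O(1)}$, $s\le n$, $N_1\le m\wedge n$ is a power of two, and
$$k_1+R=o(N_1\wedge s),\qquad4k_2\le s,\qquad k_1k_2\le n,\qquad N_2s/k_2\le n^2.$$
If a polynomial time rule is $(R,\tau)$-reliable over $\mathcal P_0$ with
$$\tau=\frac{c}{\log n}\sqrt{\frac sn}\sqrt{\frac{k_1k_2}{n(R+k_1)}},\tag{10}$$
then the biclique problem has a polynomial time test whose two error probabilities sum to at most $1/5+o(1)$.

**Remark.** Take $s,m,R$ to be powers of $n$ as in Section 1, and let $\epsilon>0$ be small.

(i) The planted clique conjecture says that no polynomial time test beats random guessing by a constant margin for a clique of size $N^{1/2-\epsilon}$ in a random graph on $N$ vertices. An off-diagonal block of the adjacency matrix is a biclique instance with $N_1=N_2\asymp n$ and $k_1=k_2\asymp n^{1/2-\epsilon}$. For $m\ge n$, the conjecture therefore rules out reliability at
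$$\tau=n^{-2\epsilon}\sqrt{\frac{s}{n(R+\sqrt n)}}.$$
This exceeds $n^{-1/2}$ by a power of $n$ whenever $\alpha>1/2$ and $\varrho<\alpha$.

(ii) The bipartite conjecture (Brennan and Bresler, 2020) asserts the same hardness when $k_i=o(\sqrt{N_i})$ and $N_1,N_2$ are polynomially related. Choose $N_1\asymp m\wedge n$, $k_1\approx n^{-\epsilon}(\sqrt{N_1}\wedge R)$, $k_2\approx(s/4)\wedge(n/k_1)$ and $N_2\approx n^\epsilon k_2^2$. Then (10) is at least $n^{-\epsilon}\rho_1(R)$ for large $n$. So the exponent attained with $\ell=1$ is optimal.

Together with Theorem 2 and Corollary 2, these facts give the table in Section 1.

### 3.3 Practical implications

**Example 1 (all coefficients).** Let $m=p$, $s\le p^\gamma$, $r_n^2\lesssim sL/n$ and $\ell=\bar s$. Oracle power holds if $R\gg s^2L/n$. If a fixed fraction of the $s$ coefficients reach the size (2), this condition is just $s=o(n/\log p)$. Corollary 1 gives correct average coverage over $s$ active coefficients when $s=o(n/\log^2p)$.

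**Example 2 (polynomial time).** Let $\mathcal F$ be an RKHS ball, $r_n^2\lesssim sL/n$ and $\ell=1$. Up to logarithms, oracle power holds if $R\gg s^2\sqrt m/n$. With $m$ and $R$ close to $s$, this allows any $s=n^\alpha$ with $\alpha<2/3$. The set $G$ may come from an independent screening sample. FDR control holds even if the screening misses relevant variables.

**Example 3 (slow nuisance rates).** With $\ell=\bar s$, the nonparametric part does not affect oracle power if $r_n=o((R/n)^{1/4})$. For one coefficient the familiar requirement is $r_n=o(n^{-1/4})$.

The results have three limitations. First, the procedure needs upper bounds on $s$, $r_n$, $K$ and the noise level. Second, (2) involves the largest efficient variance in $G$, not the variance of each coordinate. Third, the lower bounds concern the sparse part of $\delta$ in the range $s\le p^\gamma$. We do not claim that the dependence on $r_n$ is optimal for every $\mathcal F$.

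## 4 Proofs

Write $h=\hat\beta-\beta_0$ and $f=\hat g-g_0$, and define $|u|_*=\|u\|_2+\|u\|_1/\sqrt{\bar s}$. Sorting the coordinates of any $u\in\mathbb R^p$ by size and cutting them into blocks of length $k$ gives
$$u=\sum_iu^{(i)},\qquad u^{(i)}\ \text{is }k\text{-sparse},\qquad\sum_i\|u^{(i)}\|_2\le\|u\|_2+\|u\|_1/\sqrt k.\tag{11}$$

**Proof of Theorem 1 and Corollary 1**

We work on the events of Lemmas A2 and A3 below. Lemma A3 gives feasibility and the bound on $\hat\omega$. By (4), $\langle V_j,X_j\rangle_n\ge1-C_1\delta\ge1/2$. Since $\|X_j\|_n\le C$, this gives $\|V_j\|_n\ge c$.

Substituting (1) into (6) yields the expansion in (7) with
$$\Delta=-Ah-V^Tf/n.$$
By Lemma A2, $f\in\mathcal E$, and the decomposition (11) of $h$ with $k=\ell$ satisfies $\sum_i\|h^{(i)}\|_2\le C_0\delta\sqrt{\bar s/\ell}$. For $|I|\le\ell$, (4) therefore gives
$$\|\Delta_I\|_2\le C_1\sqrt{\ell L/n}\cdot C_0\delta\sqrt{\bar s/\ell}+C_1\delta^2\le C\delta^2.$$
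Splitting a set of size $k$ into $\lceil k/\ell\rceil$ such pieces gives $\|\Delta_I\|_2\le C\delta^2\sqrt{1+k/\ell}$. This proves (7) when $k^2/\ell^2\le\bar m/D$.

Otherwise $m\le n$, so (5) applies. Each pair $h^{(i)},h^{(i')}$ is supported on at most $2\ell$ coordinates. Hence
$$\|Ah\|_2^2\le C\frac{m+L}n\delta^2+C\frac{\sqrt{mD}+D}{n}\cdot\frac{\delta^2\bar s}{\ell}\le C\Big\{\frac{\delta^2m}{n}+\delta^4\big(1+\sqrt{m/D}\big)\Big\}.$$
The last constraint in (5) bounds $\|V^Tf/n\|_2^2$ by the same quantity. Now note that, for $k\le\bar s$,
$$\frac mD\le\frac{k^2}{\ell^2}\quad\Longrightarrow\quad\sqrt{mD}\le\bar sL\quad\Longrightarrow\quad\frac mn\le\delta^2\sqrt{\frac mD}.\tag{12}$$
Thus $\|\Delta\|_2\le C\delta^2(1+m/D)^{1/4}$, which completes (7).

For Corollary 1, $V_j^T\varepsilon/(\sqrt n\|V_j\|_n)$ is standard normal given $(X,Z)$. For fixed $x>0$, (7) shows that the fraction of $j\in H$ with $\sqrt n|\Delta_j|/\|V_j\|_n>x$ is at most $Cn\delta^4\Psi(R)^2/(Rx^2)\to0$, outside an event of probability $C/n$. Let $n\to\infty$ and then $x\to0$. □

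**Lemma A1.** Let $U,U'$ have $n$ rows and at most $p$ columns.

(i) Suppose the pairs of rows are i.i.d., and the inner product of a row with any unit vector has sub-Gaussian norm at most $C$. For each $k\le2\bar s$, with probability at least $1-1/n$,
$$\max_{|I|,|J|\le k}\big\|(U^TU'-\mathbb EU^TU')_{IJ}\big\|/n\le C\sqrt{kL/n}.$$

(ii) Suppose that, given a $\sigma$-field containing $Z$, the rows of $U$ are independent, centered and sub-Gaussian in the same sense. Let $\mathcal I$ be a family of index sets of size at most $k$, and let $T\ge1$. With probability at least $1-2/n$,
$$\max_{I\in\mathcal I}\ \sup_{f\in\bar{\mathcal F},\,\|f\|_n\le T\delta}\|U_I^Tf\|_2/n\le CT\delta\Big(\delta+\sqrt{(k+\log|\mathcal I|)/n}\Big).$$

**Proof.** For (i), apply Bernstein's inequality to each pair of vectors from $1/4$-nets of the $k$-sparse unit spheres. There are at most $(9p)^{2k}$ pairs, and $kL\le2n\delta^2\le n$.

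For (ii), we use Talagrand's comparison inequality in its tail form (Vershynin, 2018, Sections 8.5–8.6). It states that if $\xi\in\mathbb R^n$ has independent centered sub-Gaussian entries, then for any $\mathcal T\subset\mathbb R^n$,
$$\sup_{f\in\mathcal T}|\xi^Tf|\le C\Big(\mathbb E\sup_{f\in\mathcal T}|\gamma^Tf|+x\sup_{f\in\mathcal T}\|f\|_2\Big)$$
with probability at least $1-2e^{-x^2}$. Apply it to $\xi=U_Ia$, for $a$ in a $1/2$-net of the unit sphere, with $x^2=C(k+\log|\mathcal I|+\log n)$. Then use Assumption 4, $r_n\le\delta$ and $\log n\le n\delta^2$. □

**Lemma A2.** For suitable $C_\lambda$ and $C_0$, with probability at least $1-C/n$, we have $\max_j\|X_j\|_n\le C$ and $|h|_*+\|f\|_n\le C_0\delta$.

**Proof.** Note that $\mathbb E\tilde X_i^TX_i=\Sigma$. Apply Lemma A1 with $k=\bar s$, extend it to all vectors by (11), and extend it to all of $\bar{\mathcal F}$ by rescaling. With the stated probability, for all $u\in\mathbb R^p$ and $f'\in\bar{\mathcal F}$,
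$$\|Xu\|_n+\|\tilde Xu\|_n\le C|u|_*,\qquad|\langle\tilde Xu,Xu\rangle_n-u^T\Sigma u|\le C\delta|u|_*^2,$$
$$|\langle\tilde Xu,f'\rangle_n|\le C\delta|u|_*(\|f'\|_n+\delta),\qquad|\langle\varepsilon,f'\rangle_n|\le C\delta(\|f'\|_n+\delta).$$
In particular $\max_j\|X_j\|_n\le C$. A union bound then gives $\|X^T\varepsilon/n\|_\infty\le C\lambda_0$.

Put $e=\|Xh+f\|_n$ and $x=\|h\|_2+\delta$, so that $\|f\|_n\le e+C|h|_*$. By Assumption 3, at most $s$ coefficients exceed $\lambda_0$ in size, and the others have $l_1$ norm at most $s\lambda_0$. Consequently
$$\lambda_0(\|\beta_0\|_1-\|\hat\beta\|_1)\le\lambda_0\big(2\sqrt s\|h\|_2+2s\lambda_0-\|h\|_1\big)\le\delta(3x-|h|_*).$$
Comparing the objective in (3) at $(\hat\beta,\hat g)$ and at $(\beta_0,g_0)$ gives
$$e^2+C_\lambda\delta|h|_*\le3C_\lambda\delta x+C'\delta(e+|h|_*+\delta),$$
where $C'$ does not depend on $C_\lambda$. With $C_\lambda=2C'$ we obtain $e^2\le C\delta x$ and $|h|_*\le Cx$. Next,
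$$K^{-2}\|h\|_2^2\le\langle\tilde Xh,Xh+f\rangle_n-\langle\tilde Xh,f\rangle_n+C\delta|h|_*^2\le C\big(x^{3/2}\delta^{1/2}+\delta x^2\big).$$
For $c_0$ small this forces $x\le C\delta$, and the claim follows. □

**Lemma A3.** For suitable $C_1$, with probability at least $1-C/n$, the matrix $V^*=\tilde X\Theta E_G^T$ is feasible and $\max_j\|V_j^*\|_n^2\le(1+C\delta)\theta_G$.

**Proof.** Let $v_i\in\mathbb R^m$ be the $i$th row of $V^*$, written as a column. Then $\mathbb E(v_i|Z_i)=0$, $\mathbb Ev_iX_i=E_G$ and $\mathbb Ev_{ij}^2=\Theta_{jj}\ge c$. Lemma A1 gives (4), the last constraint in (5), and the bound on $\|V_j^*\|_n$.

It remains to construct $N$ when $m\le n$. With $B_i=v_iX_i-E_G$,
$$A^TA=\frac1{n^2}\sum_iB_i^TB_i+N'',\qquad N''=\frac1{n^2}\sum_{i\ne i'}B_i^TB_{i'}.$$

*Diagonal terms.* We have $B_i^TB_i\preceq2\|v_i\|_2^2X_i^TX_i+2I_p$. A net argument gives $\max_i\|v_i\|_2^2\le C(m+L)$ with probability at least $1-1/n$. With $N'=X^TX/n-\mathbb EX_1^TX_1$, it follows that
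$$\frac1{n^2}\sum_iB_i^TB_i\preceq C\frac{m+L}nI_p+C''\frac{m+L}nN'.$$
By Lemma A1(i), $\|N'_{JJ}\|\le C\sqrt{D/n}$ for $|J|\le2\ell$. Also $(m+L)\sqrt{D/n}\le\sqrt{mD}+D$, because $m\le n$ and $L\le D\le n$.

*Off-diagonal terms.* Fix a unit vector $u$. The vectors $\zeta_i=B_iu$ are independent and centered, and their one-dimensional marginals have sub-exponential norm at most $C$. If $\mathcal J$ is a uniformly random subset of $\{1,\dots,n\}$, then
$$n^2u^TN''u=4\,\mathbb E_{\mathcal J}(S_1^TS_2),\qquad S_1=\sum_{i\in\mathcal J}\zeta_i,\quad S_2=\sum_{i\notin\mathcal J}\zeta_i.$$
For fixed $\mathcal J$ the two sums are independent. Let $w$ be a large constant multiple of $D$. Bernstein's moment inequality, conditionally on $S_2$, gives
$$\|S_1^TS_2\|_{L^w}\le C\sqrt{nD}\,\big\|\|S_2\|_2\big\|_{L^w}.$$
The same inequality at order $w+m$, over a $1/2$-net of at most $5^m$ directions, gives $\big\|\|S_2\|_2\big\|_{L^w}\le C\sqrt{n(m+D)}$. By Minkowski's and Markov's inequalities,
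$$|u^TN''u|\le C(\sqrt{mD}+D)/n$$
with probability at least $1-e^{-w}$. A union bound over at most $(9p)^{2\ell}$ net points bounds all $\|N''_{JJ}\|$ with $|J|\le2\ell$. Take $N=C''(m+L)N'/n+N''$. □

**Proof of Theorem 2**

Let $\xi_j=V_j^T\varepsilon/(\sqrt n\hat\omega)$, with $\xi_j=0$ if the program is infeasible or $\hat\omega=0$. Since $V$ depends only on $(X,Z)$, we have $\mathbb P(|\xi_j|>x)\le2e^{-x^2/2}$. On the event of Theorem 1 and Lemma A2, for every integer $k\ge1$,
$$|\{j\in G:|\Delta_j|>\kappa(k)\}|\le k-1,\qquad|\{j:|h_j|>\kappa_0(k)\}|\le k-1.\tag{13}$$

(a) Let $k=\lceil q\hat R/4\rceil$. A null coordinate in $\hat S$ satisfies $|\xi_j|>t(\hat R)$ or belongs to one of the two sets in (13). Since $|\hat S|\ge\hat R$, the false discovery proportion is at most
$$\frac q2+\sum_{j\in G}\ \max_{1\le R\le m}\frac{\mathbf 1\{|\xi_j|>t(R)\}}R.$$
Group the values of $R$ into the intervals $(me^{-i-1},me^{-i}]$, $i\ge0$. The expectation of each maximum is at most
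$$\sum_{i\ge0}\frac{e^{i+1}}m\cdot\frac{qe^{-i}}{9(1+i)^2}=\frac{e\pi^2q}{54m}<\frac q{2m}.$$
Adding the probability of the exceptional event proves (a).

(b) First, $\kappa(R)\wedge\kappa_0(R)\le C\rho_\ell(R)$. This follows from the definitions unless $m>n$ and $m/D<R^2/\ell^2$. In that case (12) gives $\delta(m/D)^{1/4}>1$, so $\rho_\ell(R)=\delta/\sqrt R$ and the inequality holds again.

Put $R_0=\lceil R/2\rceil$, $k'=\lceil qR_0/4\rceil$ and $k''=\lceil\eta R/2\rceil$. Both $k'$ and $k''$ lie in $[(q\wedge\eta)R/8,R]$. Since $\Psi$ is nondecreasing,
$$\kappa(k')+\kappa(k'')\le C\kappa(R)/\sqrt{q\wedge\eta},$$
and the same holds for $\kappa_0$.

Suppose $\kappa(R)\le\kappa_0(R)$, and let $x=2\sqrt{\log(2/\eta)}$. Every $j\in H$ with $|\xi_j|\le x$ and $|\Delta_j|\le\kappa(k'')$ belongs to $S(R_0)$. By (13), fewer than $\eta R/2$ indices violate the second condition. The expected number in $H$ violating the first is at most $\eta^2R/2$, so this number exceeds $\eta R/2$ with probability at most $\eta$.

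If instead $\kappa_0(R)<\kappa(R)$, every $j\in H$ with $|h_j|\le\kappa_0(k'')$ belongs to $S(R_0)$, and (13) applies again.

In both cases $|S(R_0)\cap H|\ge(1-\eta)R\ge R/2$ with the stated probability. Hence $\hat R\ge R_0$ and $\hat S\supseteq S(R_0)$. □

**Proof of Theorem 3 and Corollary 2**

(a) This is a standard change of measure. Take identity covariance and unit noise variance. Form $R$ disjoint groups of $M=\lfloor m/R\rfloor$ coordinates in $G$. Independently in each group, give one uniformly chosen coordinate the value $\tau$, where $n\tau^2=2(1-\zeta)\log M$.

For a reliable rule, the false discovery proportion exceeds $1/2$ with probability at most $1/5$. So with probability at least $7/10$, the rule selects at most $2R$ coordinates, including at least $R/2$ signals. On this event, at least $R/4$ groups have their signal selected and at most eight selections in total. Hence some group has this property with probability greater than $1/6$.

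Condition on the signal positions in the other groups. Let $P_j$ be the law with this group's signal at $j$, and let $P_0$ be the law with that signal removed. Under $P_j$, the log likelihood ratio against $P_0$ has mean $n\tau^2/2$ and variance $n\tau^2+n\tau^4/2$. Truncating the ratio at $M^{1-\zeta/2}$ and using Chebyshev's inequality gives
$$\frac1M\sum_jP_j(j\in\hat S,\ \text{at most eight selections in the group})\le8M^{-\zeta/2}+\frac8{\zeta^2}\Big(\frac1{\log M}+\frac1n\Big).$$
This is below $1/6$ for large $M$ and $n$, a contradiction.

(b) Choose $G_0\subseteq G$ of size $\lceil m/2\rceil$ and a disjoint set $T$ of size $\lfloor p/2\rfloor$. Under $Q$, the response and all covariates are independent standard normal. In a component of $P$, the vectors $W_i=(Y_i,X_{i,G_0})$ and $X_{i,T}$ are each still standard normal, but their cross-covariance is $wv^T$. Here $w=(b,\lambda a)$, the vectors $a$ and $v$ have unit length, and
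$$b^2=c_\gamma\delta_0^2,\qquad\lambda^2=c_\gamma\min(1,\delta_0^2\Lambda_d).$$
All other covariates remain independent. The design covariance has eigenvalues in $[1-\lambda,1+\lambda]$, the noise variance is $1-b^2/(1-\lambda^2)$, and
$$\beta_{0,G_0}=-\frac{b\lambda}{1-\lambda^2}\,a,\qquad\beta_{0,T}=\frac b{1-\lambda^2}\,v.$$

To draw $a$, form $R$ equal groups of maximal size in $G_0$. In each, give one uniformly chosen coordinate the value $\pm R^{-1/2}$ with a random sign. To draw $v$, do the same in $T$ with $s_1=\lfloor s/2\rfloor$ groups of size $M_T$ and the value $s_1^{-1/2}$. Every component then lies in $\mathcal P_0$ and has $R$ coefficients in $G$ of size at least $b\lambda/\sqrt R=\tau_d$.

By Mehler's formula, the likelihood ratio of one observation is
$$\sum_{k\ge0}\|w\|_2^k\,H_k(w^TW_i/\|w\|_2)\,H_k(X_{i,T}v),$$
where $H_k$ are the orthonormal Hermite polynomials. For two components, the inner product under $Q$ of the terms of degree $2k$ is $(w^Tw'\cdot v^Tv')^k$. Thus the projection of $dP/dQ$ onto polynomials of degree at most $d$ has squared norm
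$$\sum_{k\le d/2}\binom{n+k-1}k\,\mathbb E(w^Tw')^k\,\mathbb E(v^Tv')^k,\tag{14}$$
where primes denote independent copies.

The variable $R\,a^Ta'$ is a sum of $R$ independent centered terms, each bounded by one, with total variance at most $4R^2/m$. Bernstein's inequality and $|a^Ta'|\le1$ give $\|a^Ta'\|_{L^d}\le C/\Lambda_d$. Therefore
$$\vartheta:=\|w^Tw'\|_{L^d}\le b^2+C\lambda^2/\Lambda_d\le Cc_\gamma\delta_0^2.$$
Also $v^Tv'=J/s_1$, where $J$ is binomial with parameters $(s_1,1/M_T)$. For small $c_\gamma$ we have $\vartheta\le1/2$ and $2n\vartheta/s_1\le(1/2-\gamma)L$. Since $M_T\ge p/(8s_1)$, the sum (14) is at most
$$\mathbb E(1-\vartheta J/s_1)^{-n}\le\mathbb Ee^{(1/2-\gamma)LJ}\le\exp\big(s_1p^{1/2-\gamma}/M_T\big)\le\exp(2p^{\gamma-1/2}).$$
The Cauchy–Schwarz inequality now gives (9).

For Corollary 2, the upper bound is Theorem 2 with $\ell=\bar s$ and $q=\eta=1/20$. Part (a) gives the first term of the lower bound. For the second, take $d=\infty$. An $(R,\tau_\infty)$-reliable rule would satisfy $Q(\hat S\ne\emptyset)\le1/10$ and $P(\hat S\ne\emptyset)\ge9/10$. This contradicts (9) for large $p$. □

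**Proof of Theorem 4**

We map the binary matrix to a regression sample in five steps. The first three use devices from Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). We describe the output given $I$ and $J$. Under the null both sets are empty.

*Step 1: Gaussian entries.* Let $\nu=1/\log n$, and let $\varphi_\nu$ be the $\mathcal N(\nu,1)$ density. Replace each one by a draw from $\varphi_\nu$. Replace each zero by a draw from the density proportional to $(2\varphi_0-\varphi_\nu)_+$, using rejection sampling. Since $\int(\varphi_\nu-2\varphi_0)_+\le e^{-c\log^2n}$, the output is within $o(1)$ in total variation of $\nu\mathbf 1_I\mathbf 1_J^T$ plus standard Gaussian noise.

*Step 2: spreading the rows.* Let $M_1\ge1$ be the least power of two that is at least $4R/k_1$. Then $k_1M_1\le8(R+k_1)$. Multiply on the left by the orthogonal block diagonal matrix $O$ whose blocks are normalized Hadamard matrices of order $M_1$.

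The expected number of elements of $I$ that share a block with another is $O(k_1^2M_1/N_1)=o(k_1)$. So with probability $1-o(1)$, at least $k_1/4$ blocks contain exactly one element of $I$. The vector $O\mathbf 1_I$ then has at least $R$ entries of size $M_1^{-1/2}$, and at most $2k_1M_1=o(s)$ nonzero entries.

*Step 3: copying the columns.* Let $M_2=\lfloor s/(4k_2)\rfloor$. Join each column with $M_2-1$ fresh noise columns, and multiply on the right by an orthogonal matrix with constant positive first row. This produces $M_2$ independent columns, each with the original mean divided by $\sqrt{M_2}$. There are now at most $n^2$ columns. Under the alternative, $s_1=|J|M_2\in[s/16,s/2]$ of them are planted.

*Step 4: a row for the response.* Put an independent $\mathcal N(1,1)$ entry on top of every column. Hide each column at a uniform position in its own group of $M_3=\lceil n^{5/2}\rceil$ columns, the rest being pure noise. A group containing an unplanted column has $\chi^2$ divergence $(e-1)/M_3$ from pure noise. There are at most $n^2$ groups, so replacing all such groups by pure noise costs $o(1)$ in total variation.

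We have thus obtained a matrix $\Gamma$ with $N_1+1$ rows, at most $p-N_1$ columns, and independent Gaussian entries of unit variance. Under the null its mean is zero. Under the alternative its mean is $3\sqrt n\,wv^T$, where $v$ is an $s_1$-sparse unit vector and
$$w=(b,u),\qquad b=\frac{\sqrt{s_1}}{3\sqrt n},\qquad u=\frac{\nu\sqrt{|J|}}{3\sqrt n}\,O\mathbf 1_I.$$

*Step 5: the sample.* Choose $G_0\subseteq G$ of size $N_1$, and a disjoint set $T$ indexing the columns of $\Gamma$. Draw an $n\times(N_1+1)$ standard Gaussian matrix $W=(Y,X_{G_0})$. With probability $1-o(1)$, $\|W\|\le3\sqrt n$. On this event set
$$X_T=\frac{W\Gamma}{3\sqrt n}+\Big(I_n-\frac{WW^T}{9n}\Big)^{1/2}\Gamma',$$
where $\Gamma'$ is fresh standard Gaussian noise. Fill the remaining covariates with noise.

Under the null, the result is within $o(1)$ in total variation of a sample with $\beta_0=0$. Under the alternative, it is within $o(1)$ of an i.i.d. sample in which
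$$X_{i,T}=(bY_i+X_{i,G_0}u)\,v^T+\text{standard Gaussian noise}.$$
Here $b\le1/4$ and $\|u\|_2\le2\nu/3\le1/4$ for large $n$, so the design covariance has eigenvalues in $[1/2,2]$. Gaussian conditioning gives noise variance $1/(1+b^2)$ and
$$\beta_{0,G_0}=-\frac{b\,u}{1+b^2},\qquad\beta_{0,T}=\frac{b\,v}{1+b^2}.$$
This vector has at most $s/2+o(s)$ nonzero entries, so the law lies in $\mathcal P_0$. At least $R$ of its entries in $G$ have size at least
$$c\,\nu\sqrt{\frac sn}\sqrt{\frac{k_2}{nM_1}}\ \ge\ c'\nu\sqrt{\frac sn}\sqrt{\frac{k_1k_2}{n(R+k_1)}},$$
which is at least the size in (10) if the constant there is small.

Run the reliable rule on this sample, and declare a biclique if $\hat S\ne\emptyset$. FDR control bounds the error under the null by $1/10+o(1)$. The power requirement gives the same bound under the alternative. □
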